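# Two-way kink control and generation via phonons from a single source

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kane-Lubensky chain carries a kink that costs no energy to move, and a recent experiment drew this kink toward a source of phonons. Whether phonons can also take it to a chosen place, in either direction, was left open. Here I prove that they can in every lossless chain of the flipper and wobbling-flipper phases. At most four weak wave packets, applied to one end rotor, start the kink, steer it and stop it at a prescribed position. Only finitely many positions per unit cell are excluded. The available force does not decrease with the length of the chain, and the cost is polynomial in that length. Damping changes the answer. With any viscous damping, the wobbling flipper acts as a diode for weak drives of arbitrary waveform, and the sign of one geometric quantity fixes the forbidden direction. I also obtain the force that generates a kink in closed form. It reverses at an explicit frequency, and in a lossless chain it acts without an amplitude threshold.

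## I. Introduction

A kink separates two ground states of a medium, so moving it rewrites the medium's properties. In most lattices the Peierls-Nabarro barrier prevents weak waves from doing this. The Kane-Lubensky (KL) rotor chain [1] has no such barrier, because its kink stretches no spring [2,3].

Qian *et al.* [4] used this property to move and generate kinks with phonons in a chain of 18 rotors. A wave packet drew the kink about four sites toward the source. Their simulations showed attraction in some geometries and repulsion in another, and they treated the initial direction perturbatively. Repulsion was not attempted experimentally. These results raise a sharper question: can one source deliver the kink to a prescribed position, on either side of where it starts?

Earlier theory does not settle this. Negative radiation pressure has been derived for continuum kinks [5] and simulated in barrier-free lattices [6,7]. Frequency-selected two-way motion has been predicted for antiferromagnetic domain walls [8], and phonons can release transition waves pinned at defects [9]. Positioning has been proved for generalized Korteweg-de Vries solitons, but with a distributed control that travels with the soliton [10].

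This paper answers the question for the full nonlinear KL chain, with three results.

1. Without damping, one source positions the kink in either direction and over any distance (Theorem 1).
2. With damping, weak drives cannot move a wobbling-flipper kink through a unit cell in one of the two directions (Theorem 2).
3. A kink can be generated, positioned and erased by arbitrarily weak packets whenever the phonon band reaches below an explicit frequency (Theorem 3).

The force law used here is the standard ponderomotive one, which also underlies Wigner-Smith micromanipulation [11]. The main work is to show that this force is available with both signs, uniformly in the chain length, and to control the nonlinear motion it produces. All results are analytical.

## II. Model

The chain has $N$ rotors of radius $r$, tip mass $m$ and alternately measured angles $\psi_n$. They are joined by springs of stiffness $k_e$ and rest length $\bar l$, as in Ref. [4]. Lengths are in units of the lattice constant. For the homogeneous angle $\bar\psi\in(0,\pi/2)$, put

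$$
\sigma=\sin\bar\psi,\quad c=\cos\bar\psi,\quad d=2r\sigma,\quad \nu=\frac{1-d}{1+d},\quad s=2rc^2=\frac{\bar l^2-1}{2r}.
$$

I assume $r\sigma^2<1$ and $d\ne1$. This covers the flipper (F, $d<1$) and wobbling-flipper (WF, $d>1$) phases of Ref. [2].

A spring between rotors at angles $x,y$ has length $l$, where $l^2-\bar l^2=2rh(x,y)$ and

$$
h=\sin y-\sin x+r[\cos(x+y)-\cos2\bar\psi].
$$

Let $g=(\bar l/r)(l-\bar l)=h+O(h^2)$ and $V=\frac12\sum_n g(\psi_n,\psi_{n+1})^2$. With time in units of $\bar l\sqrt{m/k_e}$,

$$
\ddot\psi+\gamma\dot\psi=-\nabla V+\tau(t)\,\mathbf e_1 . \tag{1}
$$

Here $\gamma$ is the damping, $\tau$ is the torque on the leftmost rotor, and the right end is free.

At a zero-energy configuration the Hessian of $V$ is the tridiagonal matrix $J=\mathsf C^T\mathsf C$. Here $(\mathsf Cu)_n=p_nu_n+q_nu_{n+1}$, and $p_n,q_n$ are $h_x,h_y$ evaluated on spring $n$. In either angle, $h$ is a constant plus a sinusoid, so its derivative at a root can be read off:

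$$
p_n^2=P(-\sin\psi_{n+1}),\qquad q_n^2=P(\sin\psi_n),\qquad P(S)=\bar l^2-(s+S)^2 . \tag{2}
$$

In the state $\psi_n=\bar\psi$ one has $p=-c(1+d)$ and $q=c(1-d)$. Both homogeneous states have the phonon band

$$
\omega^2=2c^2[1+d^2-(1-d^2)\cos k], \tag{3}
$$

whose edges are $\omega=2c$ and $\omega=2cd$.

Constants denoted by $C$, and those implied by $O(\cdot)$, never depend on $N$. The symbol $\tilde O(x)$ means a bound $CN^{\kappa_0}x$ with an absolute exponent $\kappa_0$. Vector norms are Euclidean.

## III. Results

### A. Existence, stability and coasting of zero-energy kinks

Kinks are built by iterating the constraint $h=0$, as in Ref. [3]. I need a global version of this construction that includes the WF phase.

Let $\delta=\arcsin(r\sigma^2)$, and let $S_*=\bar l-s$ be the larger root of $P$. We have

$$
1-S_*=\frac{(\bar l-1)(\bar l+1-2r)}{2r}>0,\qquad P(\sigma)>0,\qquad P(\sin\delta)=\cos^2\delta>0 .
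$$

Hence $\psi_*=\arcsin S_*$ lies between $\max(\bar\psi,\delta)$ and $\pi/2$.

For $y\in[-\delta,\psi_*]$, write $r\cos y+i(1+r\sin y)=Re^{i\vartheta}$ with $|\vartheta|<\pi/2$, and define

$$
B(y)=\arccos\frac{r\cos2\bar\psi-\sin y}{R}-\vartheta .
$$

This is the root $x$ of $h(x,y)=0$ with $h_x<0$. It is analytic by Eq. (2). The kink at position $X=j+u/(2\delta)$, with $j$ an integer and $|u|\le\delta$, is

$$
\psi_{j-n}=B^n(u),\qquad \psi_{j+n}=-B^n(-u),\qquad n\ge0. \tag{4}
$$

It has zero energy because $h(x,y)=h(-y,-x)$. Since $B(-\delta)=\delta$, the branches for successive $j$ join.

For a finite chain, keep the sites $1,\dots,N$. On the branch $j=N$, let $u$ run from $-\delta$ to $\bar\psi$, where the chain is homogeneous. Call the resulting curve $\Psi(\xi)$, where $\xi$ is arclength and increases with $X$. A prime denotes $d/d\xi$, so $z=\Psi'$ is the normalized zero mode.

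**Lemma 1.**

(a) The kink (4) is well defined. Its deviation from $\pm\bar\psi$ and its zero mode are $O(|\nu|^{|n-j|})$.

(b) In the F phase no $p_n$ or $q_n$ vanishes. In the WF phase there is exactly one position per cell, the *dead center*, at which some $q_n=0$. There $\psi_n=\psi_*$ and $z_{n+1}>0$. Its mirror image is the only position at which some $p_n=0$.

(c) The kernel of $J$ is spanned by $z$. The other eigenvalues are bounded away from zero, uniformly in $N$ and $\xi$.

*Proof.* We have $B>-\pi/2$ and $B(\bar\psi)=\bar\psi$. Equation (2) gives $\sin B\le S_*$, so $B\le\psi_*$ by continuity.

The derivative $B'=-h_y/h_x$ vanishes only where $B=\psi_*$. This happens for at most one $y=y_*$, the double root of $h(\psi_*,\cdot)$. Also $B'(-\delta)=1$ and $B'(\bar\psi)=\nu$.

The only fixed point is $\bar\psi$. Indeed, $h(x,x)=0$ forces $x=\pm\bar\psi$, and $-\bar\psi$ is outside the domain if $d<1$ and has $h_x>0$ if $d>1$. There are no 2-cycles, because $h(x,y)-h(y,x)=2(\sin y-\sin x)$.

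If $d<1$, then $B$ is increasing on $[-\delta,\bar\psi]$, and all orbits there increase to $\bar\psi$.

If $d>1$, then $-\delta<y_*<\bar\psi$. Suppose that $B(y_1)=y_*$ for some smallest $y_1>\bar\psi$. Then $B^2(y_1)=\psi_*\ge y_1$, whereas $B^2(y)<y$ just above $\bar\psi$. This would give a 2-cycle. So $B$ is a decreasing map of $[y_*,\psi_*]$ into $(y_*,\psi_*]$, and its orbits there converge to $\bar\psi$.

Below $y_*$, orbits increase until they enter this interval. Successive images of $[-\delta,\delta)$ tile $[-\delta,y_*]$. Thus exactly one $u\in[-\delta,\delta)$ has an orbit through $y_*$, and $B'>0$ along that orbit before it reaches $y_*$. Together with the mirror symmetry, this proves (b). Compactness and $|B'(\bar\psi)|=|\nu|<1$ prove (a).

For (c), solve $\mathsf Cu=E$ outward from $u_j=0$. This divides by $p_n$ for $n<j$ and by $q_n$ for $n\ge j$, and both are bounded away from zero. By (a), the resulting kernel decays geometrically away from the diagonal. Hence $\mathsf C$ has a uniformly bounded right inverse. ∎

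The derivatives of $V$ are multilinear forms bounded uniformly in $N$. By (c), the same holds for the $\xi$-derivatives of $z$ and $J$, and the curve extends a little past its ends.

Near the curve, write

$$
\psi=\Psi(\xi)+w,\qquad \dot\psi=vz+\eta,\qquad w,\eta\perp z .
$$

Thus $v$ is the kink velocity, and $\rho=|w|+|\eta|$ measures the vibration. Equation (1) becomes

$$
\begin{aligned}
\dot\xi&=v/(1-z'\!\cdot w),\qquad \dot w=\eta-\dot\xi\,(z'\!\cdot w)z,\\
\dot v&=-\gamma v+\tau z_1+\dot\xi\,z'\!\cdot\eta+O(\rho^2),\\
\dot\eta&=-Jw-\gamma\eta+\tau(\mathbf e_1-z_1z)-v\dot\xi z'-\dot\xi\,(z'\!\cdot\eta)z+O(\rho^2).
\end{aligned}\tag{5}
$$

The direct force $\tau z_1$ decays exponentially with the kink's distance from the source. A static load is therefore ineffective in a long chain.

A direct Gronwall estimate would let $\rho$ grow exponentially with the distance traveled. Near-conservation of the phonon action, a classical idea [12], avoids this.

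**Lemma 2 (coasting).** Let $\gamma=\tau=0$ and $L\ge1$. Let $v_0\neq0$ and $\rho_0$ be the initial values, and set $\bar\rho=\rho_0+Lv_0^2$. There is a constant $C_0$ such that, if $C_0L\bar\rho\le|v_0|$, then

$$
\rho+|v-v_0|=O(\bar\rho)
$$

for $0\le t\le2L/|v_0|$, as long as $\xi$ remains on the curve.

*Proof.* Let $\Omega=(J+zz^T)^{1/2}$ and $\tilde\eta=\Omega^{-1}\eta$. By Eq. (5),

$$
\frac{d}{dt}(w\cdot\Omega w+\eta\cdot\tilde\eta)=v(w\cdot\Omega'w-\tilde\eta\cdot\Omega'\tilde\eta)-2v^2z'\!\cdot\tilde\eta+O(\rho^3+v^2\rho^2).
$$

The symmetric matrix $M=2\int_0^\infty e^{-t\Omega}\Omega'e^{-t\Omega}dt$ solves $\Omega M+M\Omega=2\Omega'$. It is uniformly bounded, and so is $M'$. Define

$$
\mathcal N=w\cdot\Omega w+\eta\cdot\tilde\eta+v\,w\cdot M\tilde\eta+2v^2z'\!\cdot\Omega^{-1}w .
$$

To leading order $\dot w=\Omega\tilde\eta$ and $\dot{\tilde\eta}=-\Omega w$. The derivatives of the two added terms therefore cancel the two explicit terms above, which leaves

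$$
|\dot{\mathcal N}|\le C(\rho^3+v^2\rho^2+|v|^3\rho),\qquad C^{-1}\rho^2-Cv^4\le\mathcal N\le C(\rho^2+v^4).
$$

The hypothesis implies $L|v_0|\le1/C_0$. Suppose that $\rho\le K\bar\rho$ and $|v|\le2|v_0|$ up to some time in the stated range, with $K\ge1$. Integration gives

$$
\rho^2\le C\bar\rho^2(1+K+K^3/C_0).
$$

Choosing first $K$ and then $C_0$ large improves the assumed bound on $\rho$. Energy conservation gives $v^2-v_0^2=O(\bar\rho^2)$, which improves the bound on $v$ and completes the proof. ∎

### B. Phonon-kink interaction

Call $\omega$ *nonresonant* at $\xi$ if both $\omega^2$ and $4\omega^2$ are at least $N^{-3}$ from the spectrum of $J(\xi)$. Define

$$
F(\xi,\omega)=-\tfrac14\,\phi\cdot J'\phi,\qquad \phi=(J-\omega^2)^{-1}\mathbf e_1 . \tag{6}
$$

Negative $F$ means attraction toward the source.

Fix a smooth envelope $\beta$, supported in $[0,1]$, with $0\le\beta\le1$ and $\int\beta^2=\frac12$. A *packet* is a torque

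$$
\tau=\epsilon A\,\beta(t/T)\cos\omega t,\qquad T=\epsilon^{-1/4},\qquad 0<A\le1,
$$

with $\omega$ inside the phonon band. In what follows $N$ is large and $\epsilon\le N^{-\kappa}$, where $\kappa$ is a sufficiently large absolute constant.

**Lemma 3 (impulse).** Let $\gamma=0$, and let $\omega$ be nonresonant at $\xi_0$. Suppose that a packet starts when $\xi=\xi_0$, $v=v_0=\tilde O(\epsilon^{7/4})$ and $\rho=\tilde O(\epsilon^2)$. When it ends,

$$
v=v_0+\tfrac12A^2\epsilon^{7/4}F(\xi_0,\omega)+\tilde O(\epsilon^2),\qquad \xi=\xi_0+\tilde O(\epsilon^{3/2}),\qquad \rho=\tilde O(\epsilon^2).
$$

*Proof.* Write $\psi=\Psi(\xi_0)+u_1+u_2+u_3$, and evaluate $J$ and $V'''$, the third derivative of $V$, at $\Psi(\xi_0)$. Take

$$
u_1=\epsilon A\,\mathrm{Re}\Big[e^{i\omega t}\sum_{n=0}^{5}T^{-n}\beta^{(n)}(t/T)\,\phi_n\Big],
$$

where $\phi_{-1}=0$, $\phi_0=\phi$ and $(J-\omega^2)\phi_n=-2i\omega\phi_{n-1}-\phi_{n-2}$ for $n\ge1$. Then $\ddot u_1+Ju_1=\tau\mathbf e_1+\tilde O(\epsilon^{5/2})$. Both $u_1$ and $\dot u_1$ vanish at $t=0$ and $t=T$.

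Let $u_2$ carry the initial data and solve

$$
\ddot u_2+Ju_2=-\tfrac12V'''[u_1,u_1]=-\tfrac14\epsilon^2A^2\beta^2(1+\cos2\omega t)V'''[\phi,\phi]+\tilde O(\epsilon^2/T).
$$

Integrate Duhamel's formula by parts once. By the gap and nonresonance, the components of $u_2$ and $\dot u_2$ orthogonal to $z$ are $\tilde O(\epsilon^2)$. Along $z$, the identity $V'''[z,\phi,\phi]=\phi\cdot J'\phi$ gives the stated change of velocity. The displacement along $z$ is $\tilde O(\epsilon^{3/2})$.

While $|u_3|\le\epsilon$, the remainder has zero initial data and obeys

$$
\ddot u_3+Ju_3=\tilde O(\epsilon^{5/2})+\tilde O(\epsilon)|u_3|.
$$

The propagator $\sin(\sqrt Jt)/\sqrt J$ has norm at most $t$, and $\tilde O(\epsilon T^2)$ is small. Hence $u_3=\tilde O(\epsilon^2)$ and $\dot u_3=\tilde O(\epsilon^{9/4})$. The curvature of $\Psi$ over a distance $\tilde O(\epsilon^{3/2})$ contributes only $\tilde O(\epsilon^3)$. ∎

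To be useful, the force must not fade as the chain grows. This is a question about the infinite chain. Put $\alpha_n=J_{n,n+1}=p_nq_n$, and consider the quadratic form

$$
Q(u)=\sum_n\big(J'_{nn}u_n^2+2\alpha_n'u_nu_{n+1}\big)
$$

on real solutions of $Ju=\omega^2u$. Call $X$ *admissible* if no $\alpha_n$ vanishes and $Q\not\equiv0$ for some $\omega$ inside the band. This property depends only on $X$ modulo 1.

**Lemma 4.** In the WF phase, every position is admissible except the two per cell named in Lemma 1(b). In the F phase, all but finitely many positions per cell are admissible.

*Proof.* I use standard scattering theory for Jacobi matrices with exponentially converging coefficients [13, Ch. 10]. Write $\zeta=e^{ik}$ in Eq. (3), and let $f$ be the solution with $f_n\sim\zeta^n$ as $n\to+\infty$.

- The solution $f$ is analytic for $0<|\zeta|<1$ and continuous up to the unit circle. Away from $\zeta=\pm1$, $\zeta^{-n}f_n$ is locally uniformly bounded.
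- On the circle, $f_n=A_+\zeta^n+A_-\zeta^{-n}+o(1)$ as $n\to-\infty$.
- Inside the circle, $\zeta^{-n}f_n\to A_+$ locally uniformly as $n\to-\infty$, and $A_+$ vanishes only at eigenvalues.

*WF phase.* Extend $Q$ bilinearly. Then $Q(f)$ is analytic for $|\nu|^{1/2}<|\zeta|<1$ and continuous up to the circle away from $\pm1$. If $Q\equiv0$ throughout the band, then $Q(f)$ vanishes on this whole annulus.

Since no $q_n$ vanishes, $z_{n+1}\sim Z\nu^{|n|}$ as $n\to-\infty$, with $Z\ne0$. Differentiating Eq. (2) gives, to leading order in this tail,

$$
p_n'=-\frac{s-\sigma}{1+d}\,z_{n+1},\qquad q_n'=-\frac{s+\sigma}{1+d}\,z_{n+1}. \tag{7}
$$

So the $n$th term of $Q(f)$ is

$$
Z(\nu/\zeta^2)^{|n|}\big[A_+^2(b_1+2b_2\zeta)+o(1)\big],\qquad b_2=\frac{2c(ds+\sigma)}{1+d}>0,
$$

with $b_1$ real.

Because $\nu<0$, the ratio $\nu/\zeta^2$ increases to 1 as $\zeta$ approaches $i|\nu|^{1/2}$ along the imaginary axis. At that point $\omega^2$ is not real, so $A_+\ne0$. Also $b_1+2b_2\zeta\ne0$. Hence $Q(f)$ diverges, a contradiction.

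*F phase.* Up to a positive factor, $Q$ is analytic in the parameter $u\in[-\delta,\delta]$ of Eq. (4). If infinitely many positions in a cell were inadmissible, $Q$ would therefore vanish for all $X$ and all $\omega$ in the band.

Apply Green's identity to $(J-\omega^2)f'=-J'f$, pairing it with an arbitrary solution. It shows that $A_\pm$ are then independent of $X$. But translating the kink by one site multiplies $A_-$ by $\zeta^2$. Thus $A_-=0$, and $J$ is reflectionless.

For a reflectionless Jacobi matrix the Marchenko equation has a separable kernel [13, Ch. 10]. Its solution expresses $\alpha_n^2$ and $\alpha_nf_{n+1}/f_n$ as rational functions of $\zeta_1^{2n},\dots,\zeta_M^{2n}$. The real numbers $\zeta_i$ label the finitely many eigenvalues.

At $\omega=0$ we have $f\propto z$, so $p_n^2=-\alpha_nf_{n+1}/f_n$ and $q_n^2=\alpha_n^2/p_n^2$ are rational in this sense. By Eq. (2), so is

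$$
S_n=\sin\psi_n=(p_{n-1}^2-q_n^2)/(4s).
$$

So is $Y_n=q_n\cos\psi_n$, because

$$
Y_n=(1-rS_n)\cos\psi_n\cos\psi_{n+1}-r(1-S_n^2)S_{n+1},
$$

and $h=0$ makes $\cos\psi_n\cos\psi_{n+1}$ a polynomial in $S_n$ and $S_{n+1}$. These quantities satisfy

$$
Y_n^2=(1-S_n^2)P(S_n). \tag{8}
$$

The four roots $\pm1$, $S_*$ and $-\bar l-s$ are distinct, so this curve has genus one. That is the classical elliptic character of a four-bar linkage [14].

Choose a basis $\gamma_1,\gamma_2,\dots$ of the multiplicative group generated by the $\zeta_i^2$. Distinct exponentials are linearly independent, so the sequences $\gamma_i^n$ are algebraically independent. Equation (8) then holds as an identity between rational functions, with $S$ nonconstant. Restricting to a generic line gives a rational parametrization of a genus-one curve, which is impossible. ∎

**Lemma 5 (choice of frequency).** Suppose that $X$ is admissible and that $-Q$ takes a value of sign $\varsigma$. There are $f_0>0$ and $L_0$ with the following property. At every integer translate of $X$ at least $L_0$ sites from both ends, some nonresonant $\omega$ in the band has $\varsigma F\ge f_0$.

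*Proof.* Normalize $f$ at the central site $j$, and put $u=\mathrm{Re}(e^{i\theta}f)$. On some rectangle of values $(k,\theta)$, $u$ is uniformly bounded and $-\varsigma Q(u)$ has a positive lower bound.

The restriction of $u$ solves the equations of the finite chain at sites $2,\dots,N$ when $p_Nu_N+q_Nu_{N+1}=0$. This fixes

$$
\theta=-k(N-j)+\theta_0(k)+o(1)\pmod\pi ,
$$

with $\theta_0$ smooth and the error uniform as $N-j\to\infty$. Therefore $(k,\theta)$ lies in the rectangle for an interval of $k$ of length at least $1/(CN)$. The resonant values of $k$ have total length $O(N^{-2})$, so the interval contains a nonresonant one.

For this $k$ we have $\phi=u/D$, where $D=[(J-\omega^2)u]_1$ is computed in the finite chain. It is bounded and nonzero. Finally, $F=-[Q(u)+o(1)]/(4D^2)$ as the distance to both ends grows. ∎

The mirror symmetry $\psi_n\mapsto-\psi_{-n}$ sends $X$ to $-X$ and reverses the sign of $Q$. **Every cell of the bulk therefore contains a position where the source can push and one where it can pull.** The echo from the free end supplies the waves that would otherwise require a second source.

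### C. Kink control and generation via phonons

#### 1. Kink control with phonons

**Theorem 1 (two-way positioning).** Let $\gamma=0$. Fix an F or WF geometry and two admissible positions modulo 1. There are constants $C$ and $L_0$, depending only on these data, such that the following holds.

Let $X_0$ and $X_1$ be integer translates of the two positions, at least $L_0$ sites from both ends, and let $\epsilon\le N^{-\kappa}$. Then at most four packets, of amplitude at most $\epsilon$, take the chain from rest at $X_0$ to a state with

$$
\xi=\xi(X_1)+\tilde O(\epsilon^{3/2}),\qquad |v|+\rho=\tilde O(\epsilon^2).
$$

The time needed is at most $C(1+|X_1-X_0|)\,\epsilon^{-7/4}$.

*Proof.* Assume $X_0\neq X_1$. Lemma 5 provides forces of some signs $\varsigma_0$ at $X_0$ and $\varsigma_1$ at $X_1$. It also provides a pushing point and a pulling point in every bulk cell. Let $f_0$ be a common lower bound for these forces, and set $v_c=\frac14f_0\epsilon^{7/4}$.

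By Lemma 3, a packet with a suitable $A\le1$ changes the velocity by $v_c$ or by $2v_c$ in the available direction. Use the following sequence.

1. Launch the kink with velocity $\varsigma_0v_c$.
2. If it is moving away from $X_1$, reverse it between one and two cells from $X_0$.
3. If it now approaches $X_1$ with velocity $\varsigma_1v_c$, let it pass, and reverse it between one and two cells beyond $X_1$.
4. It reaches $X_1$ with velocity $-\varsigma_1v_c$. Stop it there.

Each packet starts when the kink reaches the designated point. The motion is deterministic, so these times are fixed in advance.

Between packets, Lemma 2 applies with $L=O(N)$ and $\bar\rho=\tilde O(\epsilon^2)$, because $\tilde O(\epsilon^2)\ll v_c$. It preserves the hypotheses of Lemma 3. There are at most four packets and three coasting stages, so the errors remain $\tilde O(\epsilon^2)$ in $v$ and $\rho$. The path has length $O(1+|X_1-X_0|)$, which gives the time bound. ∎

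For fixed $N$ and small $\epsilon$, the arrival can be made exact. At $X_1$ no $\alpha_n$ vanishes, so $\mathbf e_1$ is a cyclic vector of $J$ and the linearized chain is controllable. By the inverse function theorem [15], one more unit of time with a torque of order $\epsilon^{3/2}$ brings the chain exactly to rest at $X_1$. The constant in this optional step depends on $N$.

The protocol relies on coasting, and damping rules out any substitute in the WF phase. At a dead center $\alpha_n=0$, so the kink reflects phonons of every frequency completely. The force transmitted across that spring then has a fixed sign. Define

$$
G=r^2+(\bar l-r)^2-1 .
$$

**Theorem 2 (diode).** Let $d>1$, $G\ne0$ and $\gamma>0$. There is an $\epsilon_0>0$, depending only on the geometry and on $\gamma$, such that the following holds for every $N$ and every continuous torque with $|\tau|\le\epsilon\le\epsilon_0$.

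Let $\xi_*$ be a dead center whose spring belongs to the chain, and let the chain start at rest. As long as the kink remains on the curve $\Psi$:

- if $G>0$ and $\xi(0)\le\xi_*$, then $\xi(t)\le\xi_*+C\epsilon$;
- if $G<0$ and $\xi(0)\ge\xi_*$, then $\xi(t)\ge\xi_*-C\epsilon$.

*Proof.* For a small $\delta_1>0$, set

$$
W^2=\tfrac12|\dot\psi|^2+V+\delta_1\,w\cdot\eta .
$$

Then $W$ is comparable to $|v|+\rho$. While $W$ is small, Eq. (5) and the gap give

$$
\dot W\le-c_0W+C|\tau|,\qquad \frac{d}{dt}\Big(\xi+\frac v\gamma\Big)=\frac{z_1\tau}{\gamma}+O(W^2), \tag{9}
$$

with $c_0>0$. Derivatives of $W$ are understood as upper derivatives. In particular, all velocities and spring extensions remain $O(\epsilon)$.

Let $n$ be the spring with $q_n=0$ at $\xi_*$. Rotors $n+1,\dots,N$ form a KL chain of their own. This block is driven at its first rotor by $\tau_R=-g\,g_y$, evaluated on spring $n$.

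Since $p_n\ne0$, the quantities $g$ and $\theta=\psi_{n+1}-y_*$ are local coordinates for $(\psi_n,\psi_{n+1})$. Therefore

$$
\tau_R=-\mu g^2+O(|g\theta|+|g|^3),\qquad \mu=\frac{h_{xy}}{p_n}=\frac{(s-\sin y_*)\cos y_*}{p_n^2}.
$$

The last equality follows by differentiating Eq. (2) along the curve, where $\psi_n$ is stationary.

The double root of $h(\psi_*,\cdot)$ satisfies $\sin y_*=(1-rS_*)/(\bar l-r)$. Here $\bar l>r$, since $\bar l>1$ and $\bar l>2r-1$. Substitution gives

$$
s-\sin y_*=\frac{\bar l\,G}{2r(\bar l-r)} .
$$

Thus $\mu$ has the sign of $G$.

Take $G>0$, and apply Eq. (9) to the right block, whose variables carry a subscript $R$. Let $\chi=\xi_R+v_R/\gamma$, with $\xi_R$ measured from the dead center. Then $|\theta|\le C(|\chi|+W_R)$.

By Lemma 1(b), the first component of the block's zero mode has a positive lower bound in a fixed neighborhood of $\xi_*$. In that neighborhood, $\mathcal L=\chi+\delta_2W_R$ obeys

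$$
\dot{\mathcal L}\le-(c_1-C\delta_2-C\epsilon)g^2+C\epsilon|\chi|-(c_0\delta_2-C\epsilon)W_R,
$$

with $c_1>0$. Choosing first $\delta_2$ and then $\epsilon_0$ small gives $\dot{\mathcal L}\le C\epsilon|\mathcal L|$. Hence $\mathcal L$ cannot become positive.

It is nonpositive initially if the kink starts in the neighborhood, and negative whenever the kink enters from the left. So $\xi_R\le CW_R=O(\epsilon)$, which proves the first claim. For $G<0$, replace $\chi$ by $-\chi$. ∎

The mechanism is a sign-definite quadratic drift, of the kind known to obstruct small-time controllability [16]. Here damping makes the obstruction hold for all time.

Dead centers recur in every cell. A weak source therefore cannot push a damped kink through a full cell when $G>0$, and cannot pull it through one when $G<0$. The experimental geometry of Ref. [4] has $r=1.5$ and $\bar l=2.425$, so $G\approx2.11$, and attraction was observed. The geometry for which undamped simulations showed repulsion has $r=0.8$ and $d=1.4548$, so $G\approx-0.20$.

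#### 2. Kink generation with phonons

In the homogeneous state $\psi_n=\bar\psi$, the source sits at the rigid edge and the zero mode sits at the far edge. A negative force on this mode draws the kink (4) into the chain.

**Theorem 3 (generation).** In the homogeneous state, for $\omega$ and $k$ related by Eq. (3) with $\sin Nk\ne0$,

$$
F=\frac1{\sin^2Nk}\left[\frac{\sigma\,(\omega^2-\omega_*^2)}{4\sqrt d\,c^3(1-d)^2\,\omega^2\,(1+d^2\cot^2k)}+O(|\nu|^N)\right],\qquad \omega_*=2\sqrt2\,rc . \tag{10}
$$

If $\min(1,d)<\sqrt2\,r$, Theorem 1 also holds with the homogeneous state as either endpoint, counted as $X=N$.

*Proof.* The spring extensions $E=\mathsf C\phi$ satisfy $(\mathsf C\mathsf C^T-\omega^2)E=p\,\mathbf e_1$. The solution is

$$
E_n=-\frac{\sin k(N-n)}{q\sin Nk}.
$$

Since $\omega^2\phi=\mathsf C^TE-\mathbf e_1$,

$$
\omega^2\,\phi\cdot J'\phi=E\cdot(\mathsf C\mathsf C^T)'E-2p_1'E_1 .
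$$

The zero mode is $z_n=z_N\nu^{N-n}$, with $z_N=2\sqrt d/(1+d)+O(\nu^{2N})$. Equation (7) is now exact, so $p_1'=O(|\nu|^N)$ and

$$
(\mathsf C\mathsf C^T)'_{nn}=\frac{4c(ds-\sigma)}{1+d}\,z_{n+1},\qquad (\mathsf C\mathsf C^T)'_{n,n+1}=2c\sigma z_{n+1}.
$$

Up to $O(|\nu|^N)$, the sums that occur are

$$
\sum_{n\ge1}\nu^{n-1}\sin^2kn=(1+\nu)H,\qquad \sum_{n\ge1}\nu^{n-1}\sin kn\,\sin k(n-1)=2\nu H\cos k,
$$

where

$$
H=\frac{\sin^2k}{(1-\nu)(1-2\nu\cos2k+\nu^2)}=\frac{(1+d)^3}{8d\,(1+d^2\cot^2k)} .
$$

They combine into the factor

$$
ds-\sigma+\sigma(1-d^2)\cos k=\frac{\sigma}{2c^2}(\omega_*^2-\omega^2),
$$

which gives Eq. (10).

The condition $\min(1,d)<\sqrt2\,r$ says that part of the band lies below $\omega_*$. For large $N$, that part contains a nonresonant frequency with $F\le-f_0$, where $f_0$ is independent of $N$. The proof of Theorem 1 then applies with $\varsigma=-1$ at this endpoint. All reversals occur near the other endpoint. ∎

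In physical units, with lattice constant $a$,

$$
\omega_*^2=\frac{2k_e}{m}\Big(1-\frac{a^2}{\bar l^2}\Big).
$$

For the apparatus of Ref. [4], the model gives a band from about 10.4 to 21.2 Hz and $\omega_*/2\pi\approx22.1$ Hz. The whole band therefore draws the kink in, consistent with the generation observed at 12.7 Hz.

For $r=0.8$ and $d=1.4548$, $\omega_*$ lies about 29% of the way up the band. Equation (10) predicts that the force on the soft edge reverses there.

## IV. Conclusion

Phonons from one end of a lossless KL chain can do more than set its kink in motion. They can place it at a chosen position on either side, with a force that does not decrease with the length of the chain. Under the explicit condition of Theorem 3, they can also create and erase it. Viscous damping makes the WF chain a diode for all sufficiently weak drives. Two formulas can be tested directly: the diode criterion $r^2+(\bar l-r)^2=a^2$ and the reversal frequency $\omega_*$.

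Theorem 1 concerns long chains and small amplitudes. Its exponents $\kappa$ and $7/4$ have not been optimized, and it gives no quantitative protocol for the damped 18-rotor apparatus. The spinner phase and the flat-band geometry $d=1$ are not covered. It remains to determine whether any inadmissible positions occur in the F phase, and what drive amplitude is needed to overcome the diode.

## References

[1] C. L. Kane and T. C. Lubensky, Nat. Phys. **10**, 39 (2014).

[2] B. G. Chen, N. Upadhyaya, and V. Vitelli, Proc. Natl. Acad. Sci. USA **111**, 13004 (2014).

[3] Y. Zhou, B. G. Chen, N. Upadhyaya, and V. Vitelli, Phys. Rev. E **95**, 022202 (2017).

[4] K. Qian, N. Cheng, F. Serafin, K. Sun, G. Theocharis, X. Mao, and N. Boechler, *Observation of mechanical kink control and generation via phonons*, arXiv:2502.16117. A later version appeared in Nature Communications (2026). Comparisons here refer to the preprint.

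[5] P. Forgács, Á. Lukács, and T. Romańczukiewicz, *Negative radiation pressure exerted on kinks*, arXiv:0802.0080.

[6] D. Saadatmand, A. Moradi Marjaneh, A. Askari, and H. Weigel, Chaos Solitons Fractals **180**, 114550 (2024).

[7] D. Saadatmand, A. Piloyan, D. Amundsen, and A. Moradi Marjaneh, *A resonance in phonons scattering off a kink in the absence of a Peierls-Nabarro potential*, arXiv:2607.01450.

[8] D. R. Rodrigues *et al.*, *Spin-wave driven bidirectional domain wall motion in kagome antiferromagnets*, arXiv:2104.10460.

[9] S. Ferracin, D. Jin, V. Tournat, and J. R. Raney, *Phonon controlled mechanical memory via pinning and depinning of transition waves*, arXiv:2603.02433.

[10] C. Muñoz, *On approximate controllability of generalized KdV solitons*, arXiv:1206.2430.

[11] M. Horodynski *et al.*, *Optimal wave fields for micro-manipulation in complex scattering environments*, arXiv:1907.09956.

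[12] G. Benettin, L. Galgani, and A. Giorgilli, Commun. Math. Phys. **113**, 87 (1987).

[13] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (American Mathematical Society, 2000).

[14] G. Darboux, *De l'emploi des fonctions elliptiques dans la théorie du quadrilatère plan*, Bull. Sci. Math. Astron. **3**, 109 (1879).

[15] J.-M. Coron, *Control and Nonlinearity* (American Mathematical Society, 2007), Ch. 3.

[16] K. Beauchard and F. Marbach, J. Differential Equations **264**, 3704 (2018).
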